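\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathsf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathfrak L}
\newcommand{\KK}{\mathfrak K}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Invariant differential operators by averaging]{Galois orders of invariant differential operators by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny and Schwarz proved that the invariants of the Weyl algebra $A_n$ under $G(m,1,n)$, under the alternating group, or under a power of a cyclic group form a Galois order. We give a short proof that checks the definition directly. Its only input from invariant theory is the commutative Hilbert--Noether theorem. Their freeness theorem follows by taking invariants in one tensor decomposition. The same arguments apply to all groups $G(m,p,n)$ and to differential operators on the torus. We also show that freeness fails for the alternating groups when $n\geq 3$.
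\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Automorphisms are $\kk$-linear, and $\otimes$ means $\otimes_\kk$.

Galois orders were introduced by Futorny and Ovsienko \cite{FO}. They are algebras that become the invariants of a skew monoid ring once a commutative subalgebra $\Gamma$ is localized, and their modules can be studied through the characters of $\Gamma$ \cite{DFO,FO2}. The Weyl algebra $A_n$ is a basic example, with $\Gamma$ the polynomial algebra in the operators $t_i=\partial_ix_i$.

Futorny and Schwarz showed that this structure passes to the invariants of $S_n$ \cite{FS0}, and then to those of $G(m,1,n)$, of the alternating group $\mathcal A_n$, and of the product of $n$ cyclic groups of order $m$ \cite{FS}. Their proof presents the cyclic invariants as a generalized Weyl algebra \cite{Bavula} and gets finite generation from the Montgomery--Small theorem \cite{MS}. It then applies criteria from the structure theory in \cite{FO}, notably the criterion by supports, which rests on a decomposition into simple bimodules. Freeness over $\Gamma$ comes from Bass's theorem on big projective modules \cite{Bass}.

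Later, LePage and Webster \cite{LW} treated all $G(m,p,n)$ through rational Cherednik algebras. Schwarz \cite{S1,S2} gave an elementary treatment, valid for generalized Weyl algebras and including freeness results, which is the closest to ours. Both approaches go through Hartwig's theory of principal Galois orders \cite{Hartwig}.

Our point is that the definition can be verified directly, with none of these tools. The algebra $A_n$ lies in the ring of shift operators with polynomial coefficients, and this gives the finiteness conditions. It spans the ring of shift operators with rational coefficients over the field of \emph{invariant} rational functions, and this property survives averaging over the group. Section~\ref{sec-orders} carries this out in Proposition~\ref{prop-key}. Section~\ref{sec-inv} inserts the groups.

Let $G$ be a subgroup of $S_n$, and let $D$ be a finite subgroup of $(\kk^\times)^n$ that is stable under $G$. The group $W=D\rtimes G$ acts on $A_n$ by
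\[
d(x_i)=d_ix_i,\quad d(\partial_i)=d_i^{-1}\partial_i,\qquad
g(x_i)=x_{g(i)},\quad g(\partial_i)=\partial_{g(i)}
\]
for $d\in D$ and $g\in G$.

\begin{theorem}\label{thm-1}
For $W=D\rtimes G$, the algebra $A_n^W$ is a Galois order over $\Gamma=\kk[t_1,\dots,t_n]^W$, and $\Gamma$ is a Harish-Chandra subalgebra of $A_n^W$.
\end{theorem}

Write $\mu_m$ for the group of $m$th roots of unity. The three families in \cite[Theorem 1]{FS} are $(D,G)=(\mu_m^n,S_n)$, $(1,\mathcal A_n)$ and $(\mu_m^n,1)$. For $G(m,p,n)$ take $G=S_n$ and $D=\{d\in\mu_m^n:(d_1\cdots d_n)^{m/p}=1\}$.

The next statement contains \cite[Theorem 2]{FS}. It also shows that the alternating groups with $n\geq3$ have to be left out there.

\begin{theorem}\label{thm-2}
Let $W$ and $\Gamma$ be as in Theorem~\ref{thm-1}. If $G$ is generated by transpositions, in particular if $G=S_n$ or $G=1$, then $A_n^W$ is a free left and a free right $\Gamma$-module. Otherwise it is projective on neither side.
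\end{theorem}

Finally, put $\tilde A_n=A_n[x_1^{-1},\dots,x_n^{-1}]$, with the Weyl group actions recalled in Section~\ref{sec-torus}. For $\kk=\mathbb C$ the following is \cite[Theorem 3]{FS}.

\begin{theorem}\label{thm-3}
If $W$ is $S_n$, $B_n$ or $D_n$, then $\tilde A_n^W$ is a Galois order over the Harish-Chandra subalgebra $\Gamma=\kk[t_1,\dots,t_n]^W$, and it is a free $\Gamma$-module on each side.
\end{theorem}

The individual steps have precedents. Bounding a module by finitely many shifts is how Hartwig concludes the proofs of \cite[Proposition 2.5 and Theorem 2.21]{Hartwig}; here there are no denominators to control first. Our averaging step is of the same kind as Webster's passage from a flag order to its spherical subalgebra \cite[Section 2]{Webster}, and averaging is used in \cite{FS} to obtain projectivity. The passage to the associated graded algebra is standard, and Lemma~\ref{lem-free} is the classical argument for modules of covariants. What we contribute is the observation that these steps alone prove the theorems.

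\section{Galois orders}\label{sec-orders}

Let $L/K$ be a finite Galois extension with group $G$. Let $\MM\subset\Aut L$ be a monoid that is normalized by $G$ and is \emph{separating}, which means that distinct elements of $\MM$ have distinct restrictions to $K$. The skew monoid ring $L*\MM=\bigoplus_{\mu\in\MM}L\mu$ has multiplication determined by $\mu f=\mu(f)\mu$. The group $G$ acts on it by
\begin{equation}\label{eq-action}
g(f\mu)=g(f)\,(g\mu g^{-1}).
\end{equation}
Put $\KK=(L*\MM)^G$, and let $\Gamma$ be a subalgebra of $K$ with $\Frac\Gamma=K$.

\begin{definition}[\cite{FO,DFO}]
An algebra $U$ with $\Gamma\subset U\subset\KK$ is a \emph{Galois order over $\Gamma$} in $\KK$ if
\begin{itemize}
\item[(a)] $U$ is generated by $\Gamma$ and finitely many further elements;
\item[(b)] $KU=UK=\KK$;
\item[(c)] $V\cap U$ is a finitely generated left (right) $\Gamma$-module whenever $V\subset\KK$ is a finite dimensional left (right) $K$-subspace.
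\end{itemize}
One calls $\Gamma$ a \emph{Harish-Chandra subalgebra} of $U$ if
\begin{itemize}
\item[(d)] $\Gamma u\Gamma$ is a finitely generated $\Gamma$-module on each side, for all $u\in U$.
\end{itemize}
\end{definition}

We quote two textbook theorems about commutative rings. The second is needed only for the statements on freeness.

\begin{theorem}[Hilbert--Noether; {\cite[Ch.~V, \S1.9]{BouCA}}]\label{thm-HN}
Let a finite group $W$ act on a finitely generated commutative algebra $R$. Then $R^W$ is a finitely generated algebra, and $R$ is a finitely generated $R^W$-module.
\end{theorem}

\begin{theorem}[Chevalley \cite{Chevalley}, Serre; {\cite[Ch.~V, \S\S5.2, 5.5]{BouLie}}]\label{thm-Ch}
Let $G$ be a finite group of linear transformations of the variables of a polynomial algebra $R$. If $G$ is generated by reflections, then there is a $G$-stable subspace $H\subset R$ such that multiplication $R^G\otimes H\to R$ is bijective. Conversely, if $R$ is a graded free $R^G$-module, then $G$ is generated by reflections.
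\end{theorem}

\subsection{Weyl algebras as shift operators}

Set $\Lambda=\kk[t_1,\dots,t_n]$ and $L=\Frac\Lambda$. For $v\in\Z^n$ let $\sigma^v$ be the automorphism $t_i\mapsto t_i-v_i$ of $L$, and write $\sigma_i$ for the shift by the $i$th unit vector. Put
\[
\LL=L*\Z^n=\bigoplus_{v\in\Z^n}L\sigma^v .
\]
Note that $L\sigma^v=\sigma^vL$ and $\Lambda\sigma^v=\sigma^v\Lambda$.

The elements $x_i=\sigma_i$ and $\partial_i=t_i\sigma_i^{-1}$ satisfy the relations of $A_n$, with $\partial_ix_i=t_i$ and $x_i\partial_i=t_i-1$. As $A_n$ is simple, this gives the usual inclusions
\[
\Lambda\subset A_n\subset\tilde A_n=\bigoplus_{v\in\Z^n}\Lambda\sigma^v\subset\LL .
\]
For each $v$, the algebra $A_n$ contains the nonzero element
\[
X_v=\prod_{v_i>0}x_i^{v_i}\prod_{v_i<0}\partial_i^{-v_i}\ \in\ \Lambda\sigma^v .
\]
We filter $A_n$ and $\tilde A_n$ by the order of differential operators. The associated graded algebras $\kk[x_i,\xi_i]$ and $\kk[x_i^{\pm1},\xi_i]$, where $\xi_i$ is the symbol of $\partial_i$, are commutative and finitely generated.

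\subsection{Averaging}

In this subsection $A$ is $A_n$ or $\tilde A_n$, and $W$ is a finite group of automorphisms of $\LL$ preserving $\Lambda$, $A$ and the filtration of $A$. Let $G$ be the image of $W$ in $\Aut\Lambda$. Put
\[
U=A^W,\qquad \Gamma=\Lambda^W=\Lambda^G,\qquad K=\Frac\Gamma=L^G .
\]

\begin{proposition}\label{prop-key}
Suppose that $\LL^W=(L*\MM)^G$ for a group $\MM$ of shifts $\sigma^v$ normalized by $G$. Then $U$ is a Galois order over $\Gamma$ in $\LL^W$, and $\Gamma$ is a Harish-Chandra subalgebra of $U$.
\end{proposition}

\begin{proof}
The group $\MM$ is separating: a shift that fixes $K$ lies in the finite group $\operatorname{Gal}(L/K)=G$, so it is trivial. By Theorem~\ref{thm-HN}, the ring $\Gamma$ is Noetherian and $\Lambda$ is a finitely generated $\Gamma$-module. Let $\rho=|W|^{-1}\sum_{w\in W}w$. This is a $K$-bimodule projection of $\LL$ onto $\LL^W$, and $\rho(A)=U$.

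(a) Averaging a lift of an invariant symbol gives an invariant lift, so $\gr U=(\gr A)^W$. By Theorem~\ref{thm-HN} this algebra has finitely many homogeneous generators. Their lifts generate $U$, by induction on the order.

(b) The domain $K\Lambda$ is finite dimensional over $K$, so it is the field $L$. Since $A$ contains $\Lambda$ and every $X_v$, we get $KA=LA=\LL$ and $AK=AL=\LL$. Applying $\rho$ gives $KU=\LL^W=UK$.

(c), (d) For a finite set $F\subset\Z^n$, the $\Gamma$-bimodule
\[
N_F=\bigoplus_{v\in F}\Lambda\sigma^v=\bigoplus_{v\in F}\sigma^v\Lambda
\]
is finitely generated, hence Noetherian, on each side. A finite dimensional left or right $K$-subspace $V$ lies in $\bigoplus_{v\in F}L\sigma^v$ for some finite $F$. Since $U\subset\bigoplus_v\Lambda\sigma^v$, we have $V\cap U\subset N_F$. Likewise each $u\in U$ lies in some $N_F$, and then $\Gamma u\Gamma\subset N_F$. So these modules are finitely generated.
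\end{proof}

For freeness we need a basis of $A$ over $\Lambda$. Put $Y_v=X_v$ if $A=A_n$, and $Y_v=\sigma^v$ if $A=\tilde A_n$. Then
\begin{equation}\label{eq-basis}
A=\bigoplus_{v\in\Z^n}\Lambda Y_v=\bigoplus_{v\in\Z^n}Y_v\Lambda .
\end{equation}
Indeed, $Y_v$ is a nonzero element of $\Lambda\sigma^v$, so the sums are direct and $\Lambda Y_v=Y_v\Lambda$. They obviously exhaust $A$ in the case of $\tilde A_n$. In the case of $A_n$ they contain every monomial, because $x_i^a\partial_i^b=(t_i-a)x_i^{a-1}\partial_i^{b-1}$ for $a,b\geq1$. Let $P$ be the $\kk$-span of the $Y_v$.

\begin{lemma}\label{lem-free}
Suppose that $W$ preserves $P$, and that $G$ is a linear group generated by reflections in some system of variables of $\Lambda$. Then $U$ is a free $\Gamma$-module on each side.
\end{lemma}

\begin{proof}
By \eqref{eq-basis} and Theorem~\ref{thm-Ch}, multiplication gives bijections
\[
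\Gamma\otimes H\otimes P\longrightarrow A\longleftarrow P\otimes H\otimes\Gamma .
\]
They are $W$-equivariant, and they are left and right $\Gamma$-linear respectively. Taking invariants, we find $U\simeq\Gamma\otimes(H\otimes P)^W$ as a left module and $U\simeq(P\otimes H)^W\otimes\Gamma$ as a right module.
\end{proof}

\section{Invariant differential operators}\label{sec-inv}

\subsection{Permutation groups and unitary reflection groups}

Let $W=D\rtimes G$ be as in the introduction, and write $d^v=\prod_id_i^{v_i}$.

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The action of $W$ on $A_n$ preserves $\Lambda$ and the filtration. It extends to $\LL$ by
\[
d(f\sigma^v)=d^vf\sigma^v,\qquad g(f\sigma^v)=g(f)\sigma^{gv}\qquad(d\in D,\ g\in G,\ f\in L),
\]
where $g$ permutes the $t_i$ and the coordinates of $v$. So the image of $W$ in $\Aut\Lambda$ is $G$, and $G$ acts as in \eqref{eq-action}. The first formula shows that $\LL^D=L*\MM$, where
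\[
\MM=\{\sigma^v: d^v=1\text{ for all }d\in D\}.
\]
Hence $\LL^W=(L*\MM)^G$, and Proposition~\ref{prop-key} applies.
\end{proof}

For $D=\mu_m^n$ we have $\MM=m\Z^n$. In the variables $t_i/m$, this gives the skew group ring used in \cite{FS}.

\begin{proof}[Proof of Theorem~\ref{thm-2}]
We have $d(X_v)=d^vX_v$ and $g(X_v)=X_{gv}$, so $W$ preserves $P$. The permutations that act as reflections in the variables $t_i$ are exactly the transpositions. Thus the first assertion is Lemma~\ref{lem-free}.

For the second, take $v=|D|\cdot(1,2,\dots,n)$. The elements $X_{gv}$, $g\in G$, are distinct and fixed by $D$. So
\[
\Lambda\longrightarrow A_n^W,\qquad f\longmapsto\sum_{g\in G}g(f)X_{gv},
\]
is a map of left $\Gamma$-modules, split by taking the coefficient of $X_v$ in \eqref{eq-basis}. If $A_n^W$ is projective on the left, then $\Lambda$ is therefore a projective $\Gamma$-module. By the graded Nakayama lemma it is graded free, and by Theorem~\ref{thm-Ch} the group $G$ is generated by transpositions. On the right, use $f\mapsto\sum_gX_{gv}\,g(f)$.
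\end{proof}

\subsection{Weyl groups acting on the torus}\label{sec-torus}

The group $B_n$ is generated by $S_n$ and the sign changes $\varepsilon_1,\dots,\varepsilon_n$. Its subgroup $D_n$ is generated by $S_n$ and the products $\varepsilon_i\varepsilon_j$. On $\tilde A_n$, the group $S_n$ permutes the indices, while $\varepsilon_i$ fixes $x_j$ and $\partial_j$ for $j\neq i$ and acts by
\[
\varepsilon_i(x_i)=\eta x_i^{-1},\qquad\varepsilon_i(\partial_i)=-\eta x_i^2\partial_i .
\]
In \cite{FS} the sign is $\eta=-1$ for $B_n$ and $\eta=1$ for $D_n$. We allow either sign.

\begin{proof}[Proof of Theorem~\ref{thm-3}]
The automorphism $x_i\mapsto cx_i$, $\partial_i\mapsto c^{-1}\partial_i$ with $c^2=-1$ fixes $\Lambda$ pointwise and conjugates the action with $\eta=1$ to the action with $\eta=-1$. So we may take $\eta=1$.

The action clearly preserves the filtration. It satisfies
\[
\varepsilon_i(t_i)=-x_i^2\partial_ix_i^{-1}=2-t_i,\qquad \varepsilon_i(\sigma_i)=\sigma_i^{-1}.
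\]
Thus $W$ acts faithfully on $\Lambda$, by signed permutations of the variables $t_i-1$. It is generated by reflections in these variables, and it permutes the basis $\{\sigma^v\}$ of $P$. In $\Aut\Lambda$ we have $\varepsilon_i\sigma_i\varepsilon_i^{-1}=\sigma_i^{-1}$, and $\varepsilon_i$ commutes with $\sigma_j$ for $j\ne i$. Hence the action on $\tilde A_n$ is the restriction of the action \eqref{eq-action} on $\LL$. Now apply Proposition~\ref{prop-key} with $G=W$ and $\MM=\Z^n$, and Lemma~\ref{lem-free}.
\end{proof}

\begin{remark}
The orders in Theorems~\ref{thm-1} and~\ref{thm-3} are principal in the sense of \cite{Hartwig}, that is, their elements map $\Gamma$ to itself when viewed as operators on $L$. Indeed, if $u=\sum_vf_v\sigma^v$ lies in one of them and $\gamma\in\Gamma$, then $\sum_vf_v\,\sigma^v(\gamma)$ is a $G$-invariant polynomial.
\end{remark}

\begin{thebibliography}{99}

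\bibitem{Bass} H. Bass, Big projective modules are free, Illinois J. Math. 7 (1963), 24--31.

\bibitem{Bavula} V. Bavula, Generalized Weyl algebras and their representations, St. Petersburg Math. J. 4 (1993), 71--92.

\bibitem{BouCA} N. Bourbaki, Commutative Algebra, Chapters 1--7, Springer, 1989.

\bibitem{BouLie} N. Bourbaki, Lie Groups and Lie Algebras, Chapters 4--6, Springer, 2002.

\bibitem{Chevalley} C. Chevalley, Invariants of finite groups generated by reflections, Amer. J. Math. 77 (1955), 778--782.

\bibitem{DFO} Yu. Drozd, V. Futorny, S. Ovsienko, Harish-Chandra subalgebras and Gelfand--Zetlin modules, in: Finite Dimensional Algebras and Related Topics, NATO ASI Ser. C 424 (1994), 79--93.

\bibitem{FO} V. Futorny, S. Ovsienko, Galois orders in skew monoid rings, J. Algebra 324 (2010), 598--630.

\bibitem{FO2} V. Futorny, S. Ovsienko, Fibers of characters in Gelfand--Tsetlin categories, Trans. Amer. Math. Soc. 366 (2014), 4173--4208.

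\bibitem{FS0} V. Futorny, J. Schwarz, Galois orders of symmetric differential operators, Algebra Discrete Math. 23 (2017), 35--46.

\bibitem{FS} V. Futorny, J. Schwarz, Algebras of invariant differential operators, arXiv:1804.05029.

\bibitem{Hartwig} J. T. Hartwig, Principal Galois orders and Gelfand--Zeitlin modules, arXiv:1710.04186.

\bibitem{LW} E. LePage, B. Webster, Rational Cherednik algebras of $G(\ell,p,n)$ from the Coulomb perspective, arXiv:1912.00046.

\bibitem{MS} S. Montgomery, L. W. Small, Fixed rings of Noetherian rings, Bull. London Math. Soc. 13 (1981), 33--38.

\bibitem{S1} J. Schwarz, Harish-Chandra modules and Galois orders revisited, arXiv:2303.00593.

\bibitem{S2} J. Schwarz, Characteristic free Galois rings and generalized Weyl algebras, arXiv:2601.10346.

\bibitem{Webster} B. Webster, Gelfand--Tsetlin modules in the Coulomb context, arXiv:1904.05415.

\end{thebibliography}

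\end{document}
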